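\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\title[A one-step proof of Kumura's growth estimate]{A one-step proof of Kumura's growth estimate on an asymptotically hyperbolic end}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kumura bounded from below the solutions of $\Delta f+\alpha f=0$ on an asymptotically hyperbolic end. He deduced that $-\Delta$ has no eigenvalue above $\frac{(n-1)^2}{4}$ when the radial curvature is $-1+o(r^{-1})$. We give a short proof of his estimate, valid for the whole range of his constants. It consists of one differential inequality for one energy integral. The energy carries the bounded weight $e^{-m/r}$. Taking $m$ large makes the energy positive at the outset, and changes the final estimate only by a constant factor.
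\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a connected, complete, noncompact Riemannian manifold of dimension $n\ge2$, and let $\Delta$ be its Laplacian, self-adjoint in $L^2(M)$. An asymptotically hyperbolic end, in the sense considered below, puts the half-line $[\frac{(n-1)^2}{4},\infty)$ into the essential spectrum of $-\Delta$ (see \cite{Ku1}). Whether eigenvalues can lie inside this half-line depends on how fast the radial curvature $K_{\rm rad.}$ approaches $-1$.

Pinsky \cite{P} excluded such eigenvalues on certain rotationally symmetric surfaces with $K_{\rm rad.}+1$ integrable. Donnelly \cite{Do} excluded them on simply connected negatively curved manifolds on which $K_{\rm rad.}+1$ decays roughly like $r^{-3-\varepsilon}$. Kumura \cite{Ku} found the borderline: the rate $o(r^{-1})$ suffices, and an example shows that $O(r^{-1})$ does not. His main theorem is a growth estimate for solutions of the eigenvalue equation on an end, and our purpose is to prove that estimate more simply.

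The earlier proofs have several stages. Kumura supposes that the estimate fails, and shows in turn that the solution decays faster than any power, that it decays faster than any exponential, and that it vanishes near infinity. Ito and Skibsted \cite{IS} obtain the absence of eigenvalues from a commutator estimate, again by way of super-exponential decay. The shortest route known to us is that of Liu \cite{L1}, who carries Kato's method \cite{Kato} over to manifolds. Liu attaches an energy to $r^mf$, and proves one monotonicity theorem for large $m$ and another for $m=0$. Positivity of the energy, which is easy for large $m$, is then transferred to $m=0$. The transfer needs the $L^2$ norm over the level sets not to be eventually increasing, so the proof splits into two cases. In \cite{L2} positivity is obtained instead through decay estimates. The proof below has one monotonicity statement. It needs no decay estimate, no transfer of positivity and no division into cases.

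We work in the setting of \cite{Ku}. Let $U\subset M$ be open, with compact, connected, smooth boundary. One calls $M-U$ an {\it end with radial coordinates} when the outward normal exponential map of $\partial U$ is a diffeomorphism onto $M-\overline U$. On such an end we write
\begin{align*}
 & r={\rm dist}(U,\cdot),\qquad \widetilde g=g-dr\otimes dr;\\
 & S(t)=\{r=t\},\qquad B(s,t)=\{s<r<t\};\\
 & dA=\text{the induced measure on }S(t);\\
 & K_{\rm rad.}=\text{the sectional curvature of the planes containing }\nabla r;\\
 & c=\tfrac{n-1}{2},\qquad \widehat a=(n-1)a\quad\text{for }a\in{\bf R}.
\end{align*}

The main theorem concerns the shape operators $\nabla dr$ of the level sets and the radial Ricci curvature.

\begin{thm}\label{main}
Let $M-U$ be an end with radial coordinates. Suppose that there are positive constants $A_1$, $B_1$, $b_1$ such that, for all sufficiently large $r$,
\begin{gather}
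 \Bigl(1-\frac{A_1}{r}\Bigr)\widetilde g\le\nabla dr\le\Bigl(1+\frac{B_1}{r}\Bigr)\widetilde g,\tag{$*_1$}\\
 {\rm Ric}(\nabla r,\nabla r)\ge-(n-1)\Bigl(1+\frac{b_1}{r}\Bigr).\tag{$*_2$}
\end{gather}
Let $\alpha>c^2$ and $\gamma>0$ satisfy
\begin{equation}\label{cond}
 (\alpha-c^2)\bigl(2\gamma-\widehat A_1-\widehat B_1\bigr)>c\,\bigl(2\widehat A_1+\widehat b_1\bigr).
\end{equation}
If $f$ solves $\Delta f+\alpha f=0$ on some $B(r_0,\infty)$ and is not identically zero there, then
\begin{equation}\label{growth}
 \lim_{t\to\infty}t^{\gamma}\int_{S(t)}\bigl\{|\partial_rf|^2+|f|^2\bigr\}\,dA=\infty .
\end{equation}
\end{thm}

Theorem 1.1 of \cite{Ku} reaches \eqref{growth} from $(*_1)$ and $(*_2)$ when $\widehat A_1<1$, $2\gamma>\widehat A_1+\widehat B_1$ and
\[
 \alpha-c^2>2c\,\bigl(2\widehat A_1+\widehat b_1\bigr)\max\Bigl\{\frac1{2(1-\widehat A_1)},\ \frac1{2\gamma-\widehat A_1-\widehat B_1}\Bigr\}.
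\]
These conditions imply \eqref{cond}, so that theorem is contained in the one above. The extra room is not our contribution: \eqref{cond} already appears as condition $(*_3)$ in Section 4 of \cite{Ku}.

As in \cite{Ku}, a version in terms of the radial curvature follows by comparison.

\begin{thm}\label{curv}
Let $M-U$ be an end with radial coordinates such that, for some $r_0>0$,
\begin{equation}\label{convex}
 \nabla dr\ge0\ \text{ on }S(r_0),\qquad K_{\rm rad.}\le0\ \text{ on }B(r_0,\infty).
\end{equation}
Suppose that there are positive constants $A_1$, $B_1$ such that, for all sufficiently large $r$,
\begin{equation}\label{pinch}
 -1-\frac{2B_1}{r}\le K_{\rm rad.}\le-1+\frac{2A_1}{r}.
\end{equation}
If $\alpha>c^2$ and $\gamma>0$ satisfy \eqref{cond} with $b_1=2B_1$, then \eqref{growth} holds for every nontrivial solution of $\Delta f+\alpha f=0$ on $B(r_0,\infty)$.
\end{thm}

The consequence for the spectrum is the following.

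\begin{thm}\label{spec}
If the hypotheses of Theorem \ref{main} or of Theorem \ref{curv} hold on one end with $\gamma=1$, then $\alpha$ is not an eigenvalue of $-\Delta$. In particular, if one end satisfies \eqref{convex} and $K_{\rm rad.}+1=o(r^{-1})$, then $-\Delta$ has no eigenvalue in $(\frac{(n-1)^2}{4},\infty)$.
\end{thm}

The energy integral we use is of Kato's type, as are those of \cite{Ku,L1}. We replace Kato's weight $r^m$ by $e^{-m/r}$. Either weight makes the energy positive on a given level set once $m$ is large. But $r^m$ costs a power of $t$ in the final estimate, and so has to be removed afterwards, whereas $e^{-m/r}$ costs only a constant. The idea of combining such an energy with a weight that flattens out at infinity is borrowed from work on resolvent estimates; see Cardoso and Vodev \cite{CV} and especially Datchev \cite{Da}. What we add is an explicit choice of weight and integrating factor for which monotonicity holds beyond a radius independent of $m$, and which gives the exponent in \eqref{cond}.

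\section{Geometric situation}

This section collects the geometry that we need. In radial coordinates $g=dr^2+\widetilde g$ and $\partial_r\widetilde g=2\nabla dr$. Let $\nabla_S$ and $\Delta_S$ be the gradient and the Laplacian of the level sets. Then, for a smooth function $\varphi$,
\begin{align}
 \Delta\varphi&=\partial_r^2\varphi+(\Delta r)\,\partial_r\varphi+\Delta_S\varphi,\label{lap}\\
 \partial_r|\nabla_S\varphi|^2&=2\langle\nabla_S\varphi,\nabla_S\partial_r\varphi\rangle-2(\nabla dr)(\nabla_S\varphi,\nabla_S\varphi),\label{grad}\\
 \frac{d}{dt}\int_{S(t)}\varphi\,dA&=\int_{S(t)}\bigl\{\partial_r\varphi+(\Delta r)\varphi\bigr\}\,dA.\label{area}
\end{align}
Along a normal geodesic, in a parallel frame, the shape operator $\mathcal A$ satisfies the Riccati equation $\mathcal A'+\mathcal A^2+\mathcal R=0$, where $\mathcal R=R(\cdot,\nabla r)\nabla r$. From now on we put
\[
 h=\Delta r-2c,\qquad L=2\widehat A_1+\widehat b_1,\qquad \lambda=\alpha-c^2 .
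\]

\begin{prop}\label{geo}
Wherever $(*_1)$ and $(*_2)$ hold, we have
\[
 -\frac{\widehat A_1}{r}\le h\le\frac{\widehat B_1}{r},\qquad \partial_rh\le\frac Lr .
\]
\end{prop}

\begin{proof}
The bounds on $h$ are the trace of $(*_1)$. Applying $x^2\ge2x-1$ to the principal curvatures gives $|\nabla dr|^2\ge n-1+2h$. The trace of the Riccati equation now yields
\[
 -\partial_rh=|\nabla dr|^2+{\rm Ric}(\nabla r,\nabla r)\ge2h-\frac{\widehat b_1}{r}\ge-\frac Lr.\qedhere
\]
\end{proof}

The next proposition is a standard Riccati comparison (compare \cite{EH} and \cite[Section 2]{Ku}). It plays no part in the proof of Theorem \ref{main}.

\begin{prop}\label{comp}
Assume \eqref{convex} and \eqref{pinch}, and let $A>A_1$ and $B>B_1$. Then $(1-A/r)\widetilde g\le\nabla dr\le(1+B/r)\widetilde g$ for all sufficiently large $r$.
\end{prop}

\begin{proof}
Let $y(r)$ be a scalar function, and let $X$ be an invertible matrix solution of $X'=\frac12(\mathcal A+y)X$. Then
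\[
 \bigl(X^{T}(\mathcal A-y)X\bigr)'=-X^{T}(\mathcal R+y'+y^2)X .
\]
So the inequality $\mathcal A\ge y$ persists as long as $y'+y^2\le-K_{\rm rad.}$, and $\mathcal A\le y$ persists as long as $y'+y^2\ge-K_{\rm rad.}$. Taking $y=0$, we get $\mathcal A\ge0$ for $r\ge r_0$.

Put $\phi_-=1-A'/r$ and $\phi_+=1+B'/r$, where $A_1<A'<A$ and $B_1<B'<B$. By \eqref{pinch} there is $r_1>r_0$ such that, for $r\ge r_1$,
\[
 \phi_-\ge\tfrac34,\qquad \phi_-'+\phi_-^2\le-K_{\rm rad.}\le\phi_+'+\phi_+^2 .
\]
Let $\psi=e^{-(r-r_1)/2}$ and $\mu\ge-1$. For $y=\phi_\pm+\mu\psi$ we have
\[
 y'+y^2=\phi_\pm'+\phi_\pm^2+\mu\psi\,\bigl(2\phi_\pm-\tfrac12+\mu\psi\bigr),
\]
and the last bracket is nonnegative for $r\ge r_1$. Hence the bounds
\[
 \phi_--\psi\le\mathcal A\le\phi_++\psi\max_{S(r_1)}|\mathcal A|,
\]
which hold at $r_1$, persist. Since $\psi=o(r^{-1})$, the claim follows.
\end{proof}

\section{An analytic proposition}

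In this section we differentiate the energy. No curvature assumption is involved. Let $f$ be a real solution of $\Delta f+\alpha f=0$ on $B(r_0,\infty)$; it is smooth by elliptic regularity. Given a smooth function $k=k(r)$, put
\begin{equation}\label{zq}
 z=\partial_rf+(c+k)f,\qquad q=\lambda+k^2-(c+k)h-k',
\end{equation}
and define the energy
\[
 F(t)=\int_{S(t)}\bigl\{z^2+qf^2-|\nabla_Sf|^2\bigr\}\,dA .
\]

\begin{prop}\label{id}
For any function $\theta=\theta(r)$,
\begin{equation}\label{identity}
\begin{split}
 F'+(2k+\theta)F=\int_{S(t)}\Bigl\{&(4k+\theta-h)\,z^2+\bigl(\partial_rq+(\theta+h)q\bigr)f^2\\
 &+\bigl(2\nabla dr-(\theta+h)\widetilde g\bigr)(\nabla_Sf,\nabla_Sf)\Bigr\}\,dA .
\end{split}
\end{equation}
\end{prop}

\begin{proof}
Write $p=c+k$, so that $q=\alpha+p^2-p\,\Delta r-p'$. By \eqref{lap}, the equation for $f$ becomes the system
\[
 \partial_rf=z-pf,\qquad \partial_rz=(p-\Delta r)z-\Delta_Sf-qf .
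\]
Together with \eqref{grad}, this gives
\begin{align*}
 \partial_r(z^2)&=2(p-\Delta r)z^2-2z\Delta_Sf-2qfz,\\
 \partial_r(qf^2)&=(\partial_rq-2pq)f^2+2qfz,\\
 -\partial_r|\nabla_Sf|^2&=2p|\nabla_Sf|^2+2(\nabla dr)(\nabla_Sf,\nabla_Sf)-2\langle\nabla_Sf,\nabla_Sz\rangle .
\end{align*}
Add the three lines and integrate over the closed manifold $S(t)$. The terms $2qfz$ cancel, and $z\Delta_Sf+\langle\nabla_Sf,\nabla_Sz\rangle$ integrates to zero. By \eqref{area}, it remains to add the integral of $z^2+qf^2-|\nabla_Sf|^2$ multiplied by $\Delta r+2k+\theta=2p+\theta+h$. The result is \eqref{identity}.
\end{proof}

\section{Monotonicity on a neighborhood of infinity}

We now assume the hypotheses of Theorem \ref{main}, and choose $k$ and $\theta$ so that all three terms in \eqref{identity} are nonnegative. By \eqref{cond} we can fix $\varepsilon$ with
\begin{equation}\label{eps}
 \widehat A_1+\frac{cL}{\lambda}<\varepsilon<2\gamma-\widehat B_1 .
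\end{equation}
Let $\nu=(\widehat B_1-\varepsilon)/4$. For a parameter $m\ge0$, put
\begin{equation}\label{choice}
 \omega=\frac m{r^2},\qquad k=\frac\nu r+\omega,\qquad \theta=\frac\varepsilon r+\frac{\omega}{1+\omega}.
\end{equation}
The term $\omega$ is the logarithmic derivative of the weight $e^{-m/r}$.

\begin{prop}\label{mono}
There is $R>r_0$, independent of $m$, such that $F'+(2k+\theta)F\ge0$ on $[R,\infty)$.
\end{prop}

\begin{proof}
In this proof the constants $C$, the symbol $O(\cdot)$ and the meaning of ``large $r$'' are all independent of $m$. We use Proposition \ref{geo} throughout.

The coefficient of $z^2$ in \eqref{identity} satisfies
\[
 4k+\theta-h\ge\frac{4\nu+\varepsilon-\widehat B_1}{r}=0 .
\]
For the gradient term, $(*_1)$ gives, for large $r$,
\[
 2\nabla dr-(\theta+h)\widetilde g\ge\Bigl(1-\frac{2A_1+\varepsilon+\widehat B_1}{r}\Bigr)\widetilde g\ge0 .
\]

We turn to the coefficient of $f^2$. For large $r$ we have $c+k>0$ and
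\[
 |k|+r|k'|+r^2|k''|\le C(\omega+r^{-1}).
\]
Therefore \eqref{zq} gives
\begin{align}
 q&=\lambda+\omega^2+O\Bigl(\frac{1+\omega}{r}\Bigr),\label{q}\\
 \partial_rq&=(2k-h)k'-k''-(c+k)\,\partial_rh\ \ge\ -\frac{cL}{r}-\frac C{r^2}-\frac Cr\,\omega(1+\omega).\label{dq}
\end{align}
Since $(1+\omega)^2\le(1+\lambda^{-1})(\lambda+\omega^2)$, \eqref{q} implies $q\ge(1-C/r)(\lambda+\omega^2)$. So for large $r$ we have both $q\ge\lambda-C/r$ and $q\ge\delta(1+\omega)^2$, where $\delta=\lambda/(2+2\lambda)$. As $\varepsilon>\widehat A_1$, it follows that
\[
 (\theta+h)q\ge\frac{\varepsilon-\widehat A_1}{r}\,q+\frac{\omega}{1+\omega}\,q\ge\frac{\lambda(\varepsilon-\widehat A_1)}{r}-\frac C{r^2}+\delta\,\omega(1+\omega).
\]
Adding \eqref{dq}, we obtain
\begin{equation}\label{key}
 \partial_rq+(\theta+h)q\ge\frac1r\Bigl(\lambda(\varepsilon-\widehat A_1)-cL-\frac Cr\Bigr)+\Bigl(\delta-\frac Cr\Bigr)\omega(1+\omega).
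\end{equation}
By \eqref{eps}, both brackets are positive for large $r$.
\end{proof}

\section{Proof of Theorems \ref{main}, \ref{curv} and \ref{spec}}

We use the unique continuation theorem \cite{Ar} in the following form: a solution of $\Delta f+\alpha f=0$ on a connected open set is zero if it vanishes on a nonempty open subset. For Theorem \ref{main} even this can be avoided; see Remark \ref{uc}.

\begin{proof}[Proof of Theorem \ref{main}]
Passing to the real or the imaginary part, we may assume that $f$ is real. Take $R$ from Proposition \ref{mono}. By unique continuation there is $s\ge R$ with $\int_{S(s)}f^2\,dA>0$. By \eqref{q}, $q\to\infty$ uniformly on $S(s)$ as $m\to\infty$, while $\nabla_Sf$ does not depend on $m$. So we can fix $m$ with $F(s)>0$.

Put $\beta=2\nu+\varepsilon=(\widehat B_1+\varepsilon)/2$. Then $\beta<\gamma$ by \eqref{eps}, and $2k+\theta\le\beta/r+3m/r^2$ by \eqref{choice}. Integrating the inequality of Proposition \ref{mono}, we get
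\[
 F(t)\ge F(s)\exp\Bigl(-\int_s^t(2k+\theta)\,dr\Bigr)\ge F(s)\,e^{-3m/s}\Bigl(\frac st\Bigr)^{\beta}\qquad(t\ge s).
\]
On the other hand, $k$ and $q$ are bounded on $B(s,\infty)$. Hence $F(t)$ is at most a constant times $\int_{S(t)}\{(\partial_rf)^2+f^2\}\,dA$. Since $\beta<\gamma$, this proves \eqref{growth}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{curv}]
Condition \eqref{pinch} gives $(*_2)$ with $b_1=2B_1$. Proposition \ref{comp} gives $(*_1)$ with $A_1$ and $B_1$ increased by arbitrarily small amounts. The strict inequality \eqref{cond} survives this change, so Theorem \ref{main} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{spec}]
Let $f$ be an $L^2$ eigenfunction with eigenvalue $\alpha$. Since $M$ is complete, $|\nabla f|\in L^2(M)$. So $\int_{S(t)}\{|\partial_rf|^2+|f|^2\}\,dA$ is an integrable function of $t$. By unique continuation $f$ is not identically zero on $B(r_0,\infty)$, and \eqref{growth} with $\gamma=1$ contradicts this integrability.

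If $K_{\rm rad.}+1=o(r^{-1})$, then \eqref{pinch} holds with $A_1$ and $B_1$ as small as we please. Theorem \ref{curv} then applies to every $\alpha>c^2$ and every $\gamma>0$, in particular to $\gamma=1$.
\end{proof}

\section{Remarks}

\begin{rem}\label{uc}
The unique continuation needed for Theorem \ref{main} also follows from Proposition \ref{id}, with the usual exponential Carleman weight. Let $r_0<s<t$, and suppose that $f\not\equiv0$ on $S(s)$. Choose constants $D$ and $N$ such that $2\nabla dr+(D-h)\widetilde g\ge0$ and $2N>D-h$ on the compact set $\overline{B(s,t)}$. Take $\theta=-D$ and $k=me^{Nr}$. As $m\to\infty$, we have on this set
\[
 q=k^2+O(m),\qquad \partial_rq+(\theta+h)q=(2N-D+h)k^2+O(m).
\]
So for large $m$ all three terms in \eqref{identity} are nonnegative and $F(s)>0$. Hence $F(t)>0$, and $f$ cannot vanish on a neighborhood of $S(t)$.
\end{rem}

\begin{rem}
Let $d=(\widehat A_1+\widehat B_1)/2$. Liu \cite[Theorem 1.1]{L1} showed that $(*_2)$ can be dropped if \eqref{cond} is replaced by
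\[
 \lambda(\gamma^2-d^2)>c^2d^2 .
\]
The same one-step argument gives this variant. Choose $\beta\in(d,\gamma)$ with $\lambda(\beta^2-d^2)>c^2d^2$. Put $h_0=(\widehat B_1-\widehat A_1)/2$ and $\eta=rh-h_0$, so that $|\eta|\le d$. In \eqref{choice} take $\nu=h_0/2$ and $\varepsilon=\beta-h_0$, so that again $2\nu+\varepsilon=\beta$.

In the definition of $F$, replace $q$ by $Q=q+(c+k)\eta/r$, which is a function of $r$ alone. Then \eqref{identity} holds with $Q$ in place of $q$ and with the additional term $2(c+k)\eta fz/r$ in the integrand. Moreover $Q$ satisfies \eqref{q}, and it satisfies the lower bound in \eqref{dq} with $L=0$. The gradient term is nonnegative as before. The coefficients of $z^2$ and $f^2$ are, for large $r$, at least
\[
 \frac{\beta-\eta}{r}\qquad\text{and}\qquad\frac{\lambda(\beta+\eta)-C/r}{r}+\frac\delta2\,\omega(1+\omega),
\]
respectively. For large $r$, independently of $m$, these are positive and their product exceeds
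\[
 \frac{c^2d^2+C/r+C\omega(1+\omega)}{r^2}\ \ge\ \frac{(c+k)^2\eta^2}{r^2}.
\]
The integrand is therefore nonnegative, and the proof ends as in Section 5.
\end{rem}

\end{document}
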